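\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Ug}{\mathcal{U}}
\newcommand{\Cp}{C_{\varphi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[An elementary proof of the Queff\'elec--Seip decay rates]{An elementary proof of the Queff\'elec--Seip decay rates for composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Queff\'elec and Seip on the approximation numbers of composition operators on $H^2$ whose symbols have either a smooth tangency or a sharp cusp at one point of the unit circle. The two-sided estimate in the first case and the constant $\pi^2/2$ in the second are obtained under the original hypotheses. They are deduced from four explicit inequalities, and no use is made of Carleson measures or of the theory of interpolating sequences.
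\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of Queff\'elec and Seip \cite{QS}. That theorem concerns the composition operator $\Cp f=f\circ\varphi$ on the Hardy space $H^2$ of the unit disc $\D$, and its approximation numbers
\[ a_n(\Cp):=\inf\{\|\Cp-R\|:\ \operatorname{rank}R<n\}. \]
The symbols $\varphi$ are outer functions with prescribed modulus on the unit circle $\T$. Let $\Ug$ consist of the even, continuous, $2\pi$-periodic functions $U$ that vanish at $0$, increase on $[0,\pi]$, are of class $C^1$ on $(0,\pi]$, and satisfy
\[ h_U(t):=\int_t^\pi\frac{U(s)}{s^2}\,ds\to\infty \qquad (t\to0^+). \]
In particular, $U>0$ on $(0,\pi]$. Let $u$ be the harmonic function in $\D$ with boundary values $u(e^{it})=U(t)$, let $v$ be its conjugate with $v(0)=0$, and put $\varphi_U:=e^{-u-iv}$. For large $x$, two more functions are defined by
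\[ \eta_U(x):=-\log U(e^{-x}), \qquad \eta_U\big(x/\omega_U(x)\big)=\omega_U(x). \]
We write $f\ll g$ or $g\gg f$ for $f=O(g)$, and $f\asymp g$ when $f\ll g\ll f$.

\begin{theorem}[{\cite[Theorem 1.1]{QS}}]\label{main}
Let $U$ be in $\Ug$.
\begin{itemize}
\item[(a)] Assume that there are constants $c>1$ and $C>0$ such that
\[ \frac{tU'(t)}{U(t)}\le 1+\frac{c}{|\log t|} \quad\text{and}\quad \frac{U(t)}{t\,h_U(t)}\le\frac{C}{|\log t|\log|\log t|} \]
for all small $t>0$. Then, as $n\to\infty$,
\[ a_n(C_{\varphi_U})\asymp \big[h_U(e^{-\sqrt n})\big]^{-1/2}. \]
\item[(b)] Assume that $x\eta_U'(x)/\eta_U(x)\to0$ as $x\to\infty$. Then, as $n\to\infty$,
\[ a_n(C_{\varphi_U})=\exp\Big(-\Big(\frac{\pi^2}{2}+o(1)\Big)\frac{n}{\omega_U(n)}\Big). \]
\end{itemize}
\end{theorem}

Following \cite{QS}, we refer to (a) as the ``smooth'' case and to (b) as the case of a cusp.

The proof in \cite{QS} develops methods from \cite{LQR1,LLQR,LQR2}. Its bounds from above rest on Carleson's embedding theorem, and its bounds from below on the Shapiro--Shields theorem together with estimates of constants of interpolation. In the smooth case it also requires estimates for the partial derivatives of $u$ and $v$, the hyperbolic lengths of two curves, and a discretization of each curve. Related results have since been found by other means. El-Fallah and El Ibbaoui \cite{EE} obtained two-sided estimates in the range of at most polynomial decay from trace inequalities for Toeplitz operators, with explicit rates for a class of univalent symbols. For $\|\varphi\|_\infty<1$, the exponential rate was expressed in terms of Green capacity in \cite{LQR3}. We know of no earlier proof of Theorem~\ref{main} itself other than the original one.

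Our proof uses only basic facts about $H^2$, conjugate functions, and the Schwarz--Pick lemma. Three observations make this possible. First, the part of $\Cp$ that lives on a short arc about $1$ can be bounded in terms of $|\varphi|$ alone, by a telescoping sum. Hence the conjugate function need not be estimated at all in part (a). Second, the order of magnitude in (a) does not change when $n$ is replaced by a power of $n$. A Hilbert--Schmidt estimate is therefore enough on the rest of the circle, and for the bound from below it suffices to use nearly orthogonal reproducing kernels. Third, the sharp bound from below in (b) comes at once from testing $\Cp$ on trigonometric polynomials in the variable $\log\frac{1+z}{1-z}$.

Several of the ingredients are borrowed. Lemma~\ref{weight} is a special case of a theorem of Jury \cite{J} on weighted composition operators, in view of the description of de Branges--Rovnyak spaces in \cite{Sa}; we prove it directly, in the manner of the classical proof of Littlewood's subordination principle \cite[Chapter 1]{Sh}. Our use of reproducing kernels and of the Schwarz--Pick lemma follows \cite[Section 3]{LQR2}, with diagonal dominance in place of the interpolation theorem. Trigonometric polynomials are the classical test functions for widths of periodic analytic functions \cite{P}. Finally, the bound from above in (b) uses essentially the Blaschke product of \cite[Section 3.3]{QS}, but it is inserted in a pointwise estimate rather than in a Carleson embedding.

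Section~2 collects some elementary formulas. Section~3 contains the four inequalities, which hold for general symbols. Parts (a) and (b) of Theorem~\ref{main} are deduced from them in Sections~4 and~5, respectively.

\section{Preliminaries}

\subsection{The hyperbolic metric and the strip}
Norms and inner products of functions are those of $L^2(\sigma)$, where $\sigma$ is normalized Lebesgue measure on $\T$. The normalized reproducing kernel of $H^2$ at $a$ is $\kappa_a(z):=(1-|a|^2)^{1/2}/(1-\overline az)$. It satisfies
\begin{equation}\label{kernel}
\langle f,\kappa_a\rangle=(1-|a|^2)^{1/2}f(a), \qquad \Cp^*\kappa_a=\Big(\frac{1-|a|^2}{1-|\varphi(a)|^2}\Big)^{1/2}\kappa_{\varphi(a)}.
\end{equation}

The function
\[ \Lambda(z):=\log\frac{1+z}{1-z} \]
maps $\D$ conformally onto the strip $|\Imag w|<\pi/2$, and its inverse is $\tanh(w/2)$. For $a$ and $b$ in $(-1,1)$, the addition formulas give
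\begin{equation}\label{strip}
\frac{z-a}{1-az}=\tanh\frac{\Lambda(z)-\Lambda(a)}{2}, \qquad \langle\kappa_a,\kappa_b\rangle=\Big(\cosh\frac{\Lambda(a)-\Lambda(b)}{2}\Big)^{-1}.
\end{equation}
In particular, $|\Lambda(a)-\Lambda(b)|$ is the hyperbolic distance between $a$ and $b$. The size of a Blaschke factor is thus governed by
\[ G(s,y):=-\log\Big|\tanh\frac{s+iy}{2}\Big|=\frac12\log\frac{\cosh s+\cos y}{\cosh s-\cos y}, \qquad |y|<\pi/2. \]
This function is positive, it decreases in both $|s|$ and $|y|$, and
\begin{equation}\label{green}
\int_0^\infty G(s,0)\,ds=\sum_{k=0}^\infty\frac{2}{2k+1}\int_0^\infty e^{-(2k+1)s}\,ds=\frac{\pi^2}{4}.
\end{equation}

\subsection{Approximation numbers}
For operators between Hilbert spaces we have $a_n(T^*)=a_n(T)$, as well as the following standard facts.
\begin{itemize}
\item[(i)] If $\|Tf\|\le\lambda\|f\|$ on a closed subspace of codimension less than $n$, then $a_n(T)\le\lambda$.
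\item[(ii)] If $\|Tf\|\ge\lambda\|f\|$ on a subspace of dimension at least $n$, then $a_n(T)\ge\lambda$.
\item[(iii)] $a_n(S+T)\le\|S\|+n^{-1/2}\|T\|_{HS}$, where $\|T\|_{HS}=(\sum_k a_k(T)^2)^{1/2}$ is the Hilbert--Schmidt norm.
\end{itemize}

\subsection{Two estimates for the symbols $\varphi_U$}
Let $U$ be in $\Ug$. Since $U$ is bounded,
\begin{equation}\label{modulus}
1-|\varphi_U(e^{it})|^2=1-e^{-2U(t)}\asymp U(t).
\end{equation}
Since $U$ is even, $v$ vanishes on $(-1,1)$, so that $\varphi_U=e^{-u}>0$ there. Now let $0<t\le1$. The Poisson kernel for the point $1-t$ has mean $1$ and is $\ll t/s^2$ at $e^{is}$ for $0<|s|\le\pi$. Splitting the Poisson integral at $|s|=t$, we get $u(1-t)\ll U(t)+th_U(t)$. Moreover, $th_U(t)\ge(1-t/\pi)U(t)$ because $U$ increases. Hence
\begin{equation}\label{radial}
1-\varphi_U(1-t)\le u(1-t)\ll t\,h_U(t), \qquad 0<t\le1.
\end{equation}

\section{The general estimates}

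In this section, $\varphi$ is an analytic map of $\D$ into itself, and $\rho:=1-|\varphi|^2$ on $\T$.

\subsection{Bounds from above}
Let $P$ be the orthogonal projection of $L^2(\sigma)$ onto $H^2$.

\begin{lemma}\label{weight}
Let $\psi$ be in $L^\infty(\sigma)$, and set $g:=P(\rho\psi)$ and $A:=\int_\T\rho|\psi|^2\,d\sigma$. Then
\[ \|g\cdot(f\circ\varphi)\|\le\sqrt A\,\|f\| \]
for every polynomial $f$.
\end{lemma}

\begin{proof}
Take $p$ in $H^2$ and put $p_k:=P(\overline\varphi^{\,k}p)$, so that $p_0=p$ and $p_{k+1}=P(\overline\varphi p_k)$. We have $\langle g\varphi^k,p\rangle=\langle g,p_k\rangle=\langle\rho\psi,p_k\rangle$. By the Cauchy--Schwarz inequality,
\[ |\langle g\varphi^k,p\rangle|^2\le A\int_\T\rho|p_k|^2\,d\sigma=A\big(\|p_k\|^2-\|\overline\varphi p_k\|^2\big)\le A\big(\|p_k\|^2-\|p_{k+1}\|^2\big). \]
The sum over $k\ge0$ is therefore at most $A\|p\|^2$. For $f(z)=\sum_k b_kz^k$, it follows that
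\[ |\langle g\cdot(f\circ\varphi),p\rangle|\le\sum_k|b_k|\,|\langle g\varphi^k,p\rangle|\le\sqrt A\,\|f\|\,\|p\|, \]
and we finish by choosing $p=g\cdot(f\circ\varphi)$.
\end{proof}

\begin{theorem}\label{above}
Suppose that $\rho>0$ almost everywhere.
\begin{itemize}
\item[(a)] If $0<\varepsilon<\pi$ and $E:=\{e^{it}:\ \varepsilon\le|t|\le\pi\}$, then
\[ a_n(\Cp)\le2\Big(\int_E\frac{\rho(\zeta)}{|1-\zeta|^2}\,d\sigma(\zeta)\Big)^{-1/2}+\Big(\frac1n\int_E\frac{d\sigma}{\rho}\Big)^{1/2}. \]
\item[(b)] If $B$ is a Blaschke product of degree $n-1$, then
\[ a_n(\Cp)^2\le\int_\T\frac{|B\circ\varphi|^2}{\rho}\,d\sigma. \]
\end{itemize}
\end{theorem}

\begin{proof}
For part (a), we regard $\Cp$ as an operator into $L^2(\sigma)$, which does not affect its approximation numbers. We write $\Cp=S+T$, where $Sf:=\mathbf 1_{\T\setminus E}\cdot(f\circ\varphi)$ and $Tf:=\mathbf 1_E\cdot(f\circ\varphi)$. The usual computation with the basis $(z^k)$ gives
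\[ \|T\|_{HS}^2=\sum_{k=0}^\infty\int_E|\varphi|^{2k}\,d\sigma=\int_E\frac{d\sigma}{\rho}. \]
To estimate $S$, we apply Lemma~\ref{weight} with $\psi(\zeta)=\mathbf 1_E(\zeta)/(1-\zeta)$. Then $A$ is the first integral in (a), and
\[ g(z)=\int_E\frac{\rho(\zeta)\,d\sigma(\zeta)}{(1-\zeta)(1-\overline\zeta z)}=\int_E\frac{\rho(\zeta)}{|1-\zeta|^2}\Big(1-\frac{1-z}{1-\zeta}\Big)^{-1}d\sigma(\zeta). \]
This formula holds in $\D$ and, by continuity, on the open arc $\T\setminus E$. For $z$ on that arc and $\zeta$ in $E$, we have $|1-z|<|1-\zeta|$. Since $\Real\frac1{1-q}>\frac12$ when $|q|<1$, we find that $\Real g\ge A/2$ on $\T\setminus E$. The lemma now gives $(A/2)\|Sf\|\le\sqrt A\,\|f\|$ for polynomials $f$. Thus $\|S\|\le2A^{-1/2}$, and (iii) yields the result.

For part (b), note that $BH^2$ has codimension $n-1$. If $f=Bp$ with $p$ in $H^2$, then $\|p\|=\|f\|$, and \eqref{kernel} shows that $|f\circ\varphi|^2\le\|f\|^2|B\circ\varphi|^2/\rho$ almost everywhere on $\T$. We integrate and use (i).
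\end{proof}

\subsection{Bounds from below}
For a symbol that is real on $(-1,1)$, we put
\[ \Phi:=\Lambda\circ\varphi \qquad\text{and}\qquad L(r):=\Phi(r)-\Phi(0). \]

\begin{theorem}\label{below}
Suppose that $\varphi$ is real on $(-1,1)$, and let $0<r<1$.
\begin{itemize}
\item[(a)] If $L(r)\ge6n$, then
\[ a_n(\Cp)^2\ge\frac13\min_{0\le s\le r}\frac{1-s^2}{1-\varphi(s)^2}. \]
\item[(b)] If $L(r)>0$, then
\[ a_n(\Cp)\ge\sqrt{1-r^2}\,\exp\Big(-\frac{\pi^2n}{2L(r)}\Big). \]
\end{itemize}
\end{theorem}

\begin{proof}
In part (a), the intermediate value theorem provides $z_1,\dots,z_n$ in $[0,r]$ with $\Phi(z_j)=\Phi(0)+6j$. Put $w_j:=\varphi(z_j)$. By the Schwarz--Pick lemma,
\[ |\Lambda(z_j)-\Lambda(z_k)|\ge|\Lambda(w_j)-\Lambda(w_k)|=6|j-k|. \]
The Gram matrices of $(\kappa_{z_j})$ and $(\kappa_{w_j})$ have diagonal entries $1$, and by \eqref{strip} the moduli of the other entries in any row add up to at most $4\sum_{k\ge1}e^{-3k}<1/2$. Both matrices therefore have their eigenvalues in $[1/2,3/2]$. Let $\mu$ be the minimum in (a). For $f=\sum_jb_j\kappa_{z_j}$, we get from \eqref{kernel} that
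\[ \|\Cp^*f\|^2\ge\frac\mu2\sum_{j=1}^n|b_j|^2\ge\frac\mu3\|f\|^2, \]
and (ii) applies.

In part (b), we set $L:=L(r)$ and $m:=\lfloor n/2\rfloor$ and consider the functions
\[ f=Q\circ\Lambda, \qquad Q(w)=\sum_{k=-m}^{m}b_ke^{2\pi ikw/L}. \]
They form a space of dimension $2m+1\ge n$. Let $M:=\max_\RR|Q|$. Since $e^{\pm2\pi imw/L}Q(w)$ is a polynomial in $e^{\pm2\pi iw/L}$, the maximum principle gives Bernstein's inequality $|Q(w)|\le Me^{2\pi m|\Imag w|/L}$. As $|\Imag\Lambda|<\pi/2$, we obtain
\[ \|f\|\le\sup_\D|f|\le Me^{\pi^2n/(2L)}. \]
On the other hand, $\Phi([0,r])$ contains an interval of length $L$, which is a full period of $Q$. Hence there is a point $s$ in $[0,r]$ at which
\[ M=|Q(\Phi(s))|=|(\Cp f)(s)|\le(1-r^2)^{-1/2}\|\Cp f\|. \]
We combine the last two inequalities and use (ii) once more.
\end{proof}

From now on, $\varphi=\varphi_U$, and we drop the subscript $U$ from $h_U$, $\eta_U$, and $\omega_U$. Both theorems apply to this symbol. Since $\Phi(r)\ge-\log(1-\varphi(r))$, it follows from \eqref{radial} that
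\begin{equation}\label{length}
L(1-t)\ge-\log\big(t\,h(t)\big)-O(1), \qquad 0<t<1.
\end{equation}

\section{Proof in the ``smooth'' case}

\subsection{Estimates for $U$ and $h$}
Assume the hypotheses of part (a) of Theorem~\ref{main}, and put $W(x):=h(e^{-x})$. The first hypothesis says that $U(t)|\log t|^c/t$ decreases for small $t$, whence
\begin{equation}\label{Ulow}
U(t)\gg t\,|\log t|^{-c} \qquad (t\to0^+).
\end{equation}
The second says that $W'(x)/W(x)\le C/(x\log x)$, so that $W(x)/(\log x)^C$ decreases for large $x$. Since $W$ increases, we get, for every fixed $\gamma>0$,
\begin{equation}\label{slow}
W(x)\ll(\log x)^C \quad\text{and}\quad W(x^\gamma)\asymp W(x) \qquad (x\to\infty).
\end{equation}
We must show that $a_n(\Cp)^2\asymp1/W(\sqrt n)$.

\subsection{Proof of the bound from above}
We use part (a) of Theorem~\ref{above} with $\varepsilon=e^{-x}$ and $x$ large. By \eqref{modulus} and \eqref{Ulow},
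\[ a_n(\Cp)^2\ll\frac1{h(\varepsilon)}+\frac1n\int_\varepsilon^\pi\frac{dt}{U(t)}\ll\frac1{W(x)}+\frac{x^{c+1}}{n}. \]
If $x$ is chosen so that $x^{c+1}=\sqrt n$, then both terms are $\ll1/W(\sqrt n)$ by \eqref{slow}. \qed

\subsection{Proof of the bound from below}
Let $r:=1-e^{-7n}$. By \eqref{length} and \eqref{slow},
\[ L(r)\ge7n-\log W(7n)-O(1)\ge6n \]
for large $n$. Part (a) of Theorem~\ref{below}, followed by \eqref{radial} and \eqref{slow}, gives
\[ a_n(\Cp)^2\gg\min_{0\le s\le r}\frac1{h(1-s)}=\frac1{W(7n)}\ge\frac1{W(n^2)}\gg\frac1{W(\sqrt n)}. \]
Part (a) of Theorem~\ref{main} is proved. \qed

\section{Proof in the case of a cusp}

\subsection{Estimates for $U$ and its conjugate function}
Assume the hypothesis of part (b) of Theorem~\ref{main}. Integrating $\eta'/\eta$, we see that $\eta(x)=x^{o(1)}$ and that $\eta(\lambda x)/\eta(x)\to1$ as $x\to\infty$ for every fixed $\lambda>0$. Put
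\[ x_n:=n/\omega(n), \]
so that $\eta(x_n)=\omega(n)$ and $x_n\eta(x_n)=n$. Since $\eta$ increases to $\infty$, both $x_n$ and $\omega(n)$ tend to $\infty$. Thus $x_n=o(n)$, and
\begin{equation}\label{omega}
\eta(\lambda x_n)=(1+o(1))\,\omega(n) \qquad\text{for every fixed }\lambda>0.
\end{equation}
We must show that $x_n^{-1}\log a_n(\Cp)\to-\pi^2/2$.

Since $\eta'(x)=o(\eta(x)/x)=o(1)$, the function $\theta(t):=tU'(t)/U(t)$ tends to $0$ as $t\to0^+$, and so it is bounded on $(0,\pi]$. It also follows that $U(t)/\sqrt t$ decreases near $0$. Consequently,
\begin{equation}\label{root}
U(s)\ll U(t)\sqrt{s/t}, \qquad 0<t\le s\le\pi.
\end{equation}
In particular, $U(t)\gg\sqrt t$ and $t\,h(t)\ll U(t)$.

The next lemma is a form of \cite[Lemma 6.1(b)]{QS}.

\begin{lemma}\label{conj}
We have $\Phi(e^{it})-\log(2/U(t))\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $0<t<\pi$. The function $U$ is absolutely continuous, it is $C^1$ near $t$, and $U'$ is odd. Integration by parts therefore gives
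\[ v(e^{it})=\mathrm{p.v.}\int_{-\pi}^{\pi}U(s)\cot\frac{t-s}{2}\,\frac{ds}{2\pi}=-\frac1\pi\int_0^\pi U'(s)\log\frac{\sin\frac{t+s}2}{\sin\frac{|t-s|}2}\,ds. \]
The quotient of sines is at least $1$, and it is at most $(t+s)/|t-s|$ because $(\sin y)/y$ decreases on $(0,\pi)$. Substituting $s=yt$, and using \eqref{root} for $y\ge1$ and the monotonicity of $U$ for $y\le1$, we get
\[ \frac{|v(e^{it})|}{U(t)}\ll\int_0^{\pi/t}\theta(yt)\,\frac{1+\sqrt y}{y}\log\frac{1+y}{|1-y|}\,dy. \]
The factor multiplying $\theta(yt)$ is integrable on $(0,\infty)$, so the right-hand side tends to $0$ by dominated convergence. Hence $F:=(u+iv)(e^{it})=(1+o(1))U(t)$, and
\[ \Phi(e^{it})=\log\frac{1+e^{-F}}{1-e^{-F}}=\log\frac{2+o(1)}{U(t)}, \]
where the logarithm has its principal value.
\end{proof}

\subsection{Proof of the bound from above}
Fix $0<\delta<1/2$; implied constants may now depend on $\delta$. Set
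\[ \beta_\delta:=2(1-2\delta)\int_0^{1/\delta}G(s,\delta)\,ds. \]
By \eqref{green} and monotone convergence, $\beta_\delta$ increases to $\pi^2/2$ as $\delta$ decreases to $0$. It is therefore enough to prove that $a_n(\Cp)\ll e^{-\beta_\delta x_n}$.

Put $d:=(1-2\delta)x_n$ and $N:=\lfloor(1-\delta)n\rfloor$. By \eqref{strip},
\[ B(z):=z^{n-1-N}\prod_{j=1}^N\tanh\frac{\Lambda(z)-j/d}{2} \]
is a Blaschke product of degree $n-1$. We claim that, for large $n$,
\begin{equation}\label{claim}
|B(\varphi(e^{it}))|\ll e^{-\beta_\delta x_n}, \qquad e^{-20x_n}\le|t|\le\pi.
\end{equation}
By Lemma~\ref{conj}, there is a $t_0$ in $(0,\pi)$, independent of $n$, such that
\[ \big|\Phi(e^{it})-\log(2/U(t))\big|\le\delta \quad\text{and}\quad \Real\Phi(e^{it})>1/\delta \qquad\text{for }0<|t|\le t_0. \]
If $|t|\ge t_0$, then the factor $z^{n-1-N}$ gives $|B(\varphi(e^{it}))|\le e^{-(\delta n-1)U(t_0)}$, and \eqref{claim} holds because $x_n=o(n)$.

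Suppose next that $e^{-20x_n}\le|t|\le t_0$, and write $\Phi(e^{it})=\xi+iy$. Then $|y|\le\delta$, and by \eqref{omega},
\[ \frac1\delta<\xi\le\eta(20x_n)+2=(1+o(1))\,\omega(n), \qquad\text{while}\qquad \frac Nd=\Big(\frac{1-\delta}{1-2\delta}+o(1)\Big)\omega(n). \]
For large $n$, the interval $[\xi-1/\delta,\xi+1/\delta]$ is thus contained in $(0,N/d)$. So, for $1\le k\le d/\delta$, each of the intervals $\big(\xi-\frac kd,\xi-\frac{k-1}d\big]$ and $\big(\xi+\frac{k-1}d,\xi+\frac kd\big]$ contains a point $j/d$ with $1\le j\le N$. The positivity and monotonicity of $G$ now yield
\[ -\log|B(\varphi(e^{it}))|\ge2\sum_{1\le k\le d/\delta}G(k/d,\delta)\ge2d\int_{1/d}^{1/\delta}G(s,\delta)\,ds\ge\beta_\delta x_n-2G(0,\delta), \]
which proves \eqref{claim}.

Since $\rho(e^{it})\asymp U(t)\gg\sqrt{|t|}$ and $|B|\le1$, part (b) of Theorem~\ref{above} gives
\[ a_n(\Cp)^2\ll\int_0^{e^{-20x_n}}\frac{dt}{\sqrt t}+e^{-2\beta_\delta x_n}\int_0^\pi\frac{dt}{\sqrt t}\ll e^{-10x_n}+e^{-2\beta_\delta x_n}. \]
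This is the required bound, because $2\beta_\delta\le\pi^2<10$. \qed

\subsection{Proof of the bound from below}
Fix $\delta>0$ and let $r:=1-e^{-2\delta x_n}$. From \eqref{length}, the bound $t\,h(t)\ll U(t)$, and \eqref{omega}, we get
\[ L(r)\ge\eta(2\delta x_n)-O(1)=(1+o(1))\,\omega(n). \]
Part (b) of Theorem~\ref{below} then shows that
\[ a_n(\Cp)\ge\exp\big(-(\delta+\pi^2/2+o(1))\,x_n\big). \]
Since $\delta$ is arbitrary, the proof of Theorem~\ref{main} is complete. \qed

\end{document}
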